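\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\bF{\mathbf{F}}
\def\ii{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\|#1\|_{\rm ul}}

\begin{document}
\title{Integrable dispersive equations with global solutions\\ for semi-Hamiltonian systems and bi-flat $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known integrable dispersive deformations of the hierarchy of a general semisimple flat $F$-manifold are formal series in the dispersion parameter $\e$. We construct deformations that are actual evolution equations, and we do so for every real analytic semi-Hamiltonian system of hydrodynamic type.

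First we encode a solution of the Darboux system, with no symmetry assumption, in a kernel that couples $n$ copies of the Camassa--Holm hierarchy. For each $\e>0$ this gives commuting flows with Lax pairs, to which all the hydrodynamic symmetries and conservation laws extend.

We then prove that these flows are globally well posed for smooth data with values in a cube independent of $\e$. Their long wave expansion is a nontrivial dispersive deformation of the given hierarchy, and their solutions converge to the hydrodynamic ones up to the gradient catastrophe. Finally we apply the result to bi-flat $F$-manifolds and to the $\epsilon$-system.
\end{abstract}

\section{Introduction}

Smooth solutions of a system of hydrodynamic type usually break down in finite time, even when the system is integrable. In the classical examples the remedy is dispersion. The Hopf equation is the long wave limit of the KdV equation, which keeps its symmetries and conservation laws and has global solutions. It is a basic question whether every integrable system of hydrodynamic type has such a companion. For Frobenius manifolds this question underlies the programme of Dubrovin and Zhang \cite{DZ}. Arsie and Lorenzoni raised it for bi-flat $F$-manifolds, as the first of the two open problems that close \cite{AL}.

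Let us recall the setting. A strictly hyperbolic diagonal system
\begin{equation}\label{hyd}
u^i_t=v^i(u)\,u^i_x,\qquad i=1,\dots,n,
\end{equation}
is \emph{semi-Hamiltonian} \cite{Ts} if there are nonvanishing functions $H_i$ with $\d_j\ln H_i=\d_jv^i/(v^j-v^i)$ for $j\ne i$. The rotation coefficients $\beta_{ij}=\d_jH_i/H_j$ then solve the \emph{Darboux system}
\begin{equation}\label{Dar}
\d_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\ \text{distinct},
\end{equation}
and both $H_i$ and $Y_i=v^iH_i$ solve the first of the linear systems
\begin{equation}\label{Lame}
\d_jY_i=\beta_{ij}Y_j,\qquad\qquad \d_jK_i=\beta_{ji}K_j,\qquad i\ne j .
\end{equation}
Every solution $Y$ defines a commuting flow \eqref{hyd}, with $v^i=Y_i/H_i$. Every solution $K$ defines a conservation law $h_t=f_x$, with $\d_ih=K_iH_i$ and $\d_if=K_iY_i$.

\begin{defi}
Let $(\beta,H)$ be a real analytic solution of \eqref{Dar}, \eqref{Lame} near $u_*\in\R^n$, with $H_i\neq0$. Fix a complex polydisc $P$ centred at $u_*$ on which $\beta_{ij}$ and $H_i^{\pm1}$ are holomorphic. The \emph{hydrodynamic hierarchy} consists of the flows and conservation laws given by all real solutions $Y$, $K$ of \eqref{Lame} that are holomorphic on $P$.
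\end{defi}

The general existence results that we know of are formal. Semisimple bi-Hamiltonian structures of hydrodynamic type have deformations to all orders in $\e$ \cite{CPS}. Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR} proved that the principal hierarchy of a semisimple flat $F$-manifold has an integrable deformation to all orders, which settles the problem of \cite{AL} for formal series. Invariants of such series were introduced in \cite{AL18}, and a substitute for the bi-Hamiltonian formalism was proposed in \cite{LW}. A formal series, however, has no Cauchy problem. Actual equations are known for special hierarchies, such as those of KdV, Toda, Drinfeld--Sokolov and Camassa--Holm.

The aim of this paper is to produce actual equations in general. We write $C_b^m$ for the functions on $\R$ whose derivatives up to order $m$ are continuous and bounded.

\begin{theorem}\label{main}
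Consider any hydrodynamic hierarchy. After a translation and a dilation of the coordinates $u^i$, with the normalization $H_i(0)=1$, the point $u_*$ is the centre of a cube $[0,\delta]^n$ with the following property. For every $\e>0$, each flow of the hierarchy has a deformation
\begin{equation}\label{def}
u^i_t=V^i[u]\,u^i_x+\e^{-1}W^i[u]\,u^i .
\end{equation}
Here $V^i$, $W^i$ are smooth, bounded, translation invariant operators, whose values at $x$ change by $O(e^{-L/\e})$ when $u$ is changed at distance at least $L$ from $x$. Moreover:
\begin{enumerate}
\item[(a)] \emph{Global well-posedness.} There is a set $\cS_\e\subset C_b^\infty(\R;\R^n)$, containing all functions in $C_b^\infty$ with values in $[0,\delta]^n$, on which every equation \eqref{def} defines a flow for all $t\in\R$.
\item[(b)] \emph{Integrability.} These flows commute and have Lax representations with a spectral parameter. Every conserved density $h$ of the hierarchy extends to a density $h^\e[u]$ conserved by all of them.
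\item[(c)] \emph{Long wave expansion.} As $\e\to0$, \eqref{def} has the asymptotic expansion
\[
u^i_t\sim v^i(u)u^i_x+\sum_{m\ge1}\e^{2m}P^i_m,
\]
where $P^i_m$ is a differential polynomial of degree $2m+1$. Linear waves of wave number $k$ around a constant state have phase velocities
\begin{equation}\label{miura}
v^i-\frac{u^i\,\d_iv^i}{6H_i^2}\,\e^2k^2+O(\e^4k^4).
\end{equation}
In particular, no Miura transformation removes the deformation of the hierarchy.
\item[(d)] \emph{Zero dispersion limit.} Let $\bar u$ solve \eqref{hyd} on $\R\times[0,T]$, with all derivatives bounded and initial values in the cube. Let $u^\e$ solve \eqref{def} with the same data. Then $u^\e\to\bar u$ in $H^{-1}_{\rm loc}$ and $h^\e[u^\e]\to h(\bar u)$ in $L^2_{\rm loc}$, at the rate $\sqrt\e$, uniformly on $[0,T]$.
\end{enumerate}
\end{theorem}

No Hamiltonian structure, symmetry of $\beta_{ij}$ or homogeneity is assumed. The data need not decay and their gradients are arbitrary, so the solutions in (a) continue past the time at which those of \eqref{hyd} break. Like the formal results, the theorem is local in the space of Riemann invariants.

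The idea is to take $n$ copies of the Camassa--Holm hierarchy \cite{CH}, each with its own infinite set of times, and to let $x$ and $t$ advance these times at rates that depend on the conserved currents of the other copies. State dependent changes of coordinates of this kind come from the theory of $T\bar T$ deformations \cite{SZ,CNT}. Their version with an arbitrary two-body kernel is due to Doyon, Durnin, H\"ubner and Yoshimura \cite{DDY,DHY}. The integral equation that determines our kernel is a form of the dressing method of Zakharov and Manakov \cite{ZM,Z}. We also borrow the splitting of loop algebras \cite{Ad}, the use of the diagonal Green's function \cite{GH,KV}, the sign condition on the Camassa--Holm momentum \cite{CE}, and the relative entropy method \cite{Daf,DiP}. For the Camassa--Holm equation itself, convergence to the Hopf equation for short times is proved in \cite{LYZ}.

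The main difficulty is to turn a change of infinitely many times into a closed equation for $n$ fields, and to keep this equation defined for all $t$. We solve the first problem by an exponential dichotomy for Weyl functions, and the second by a Sturm type argument for the Lax pair.

The paper is organized as follows. Section 2 attaches a kernel to the hydrodynamic hierarchy. Section 3 defines the deformed flows, and Section 4 solves their Cauchy problem. Sections 5 and 6 prove (c) and (d). Section 7 treats examples, among them bi-flat $F$-manifolds, and Section 8 lists some open problems.

\section{The kernel of a Darboux system}

For a power series in some of the variables $\lambda,\mu,u^1,\dots,u^n$, let $\|\cdot\|_*$ be the sum of the absolute values of its coefficients, each weighted by $2^{\rm degree}$. This norm is submultiplicative. It does not increase when variables are identified or set to zero, and $\int_0^{u^j}d\mu$ at most doubles it.

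Let $F=(F_{ij}(\lambda,\mu))$ be a matrix of series of small norm, with $F_{ii}=0$. Put
\[
(TA)_i(\lambda)=\sum_j\int_0^{u^j}F_{ij}(\lambda,\mu)A_j(\mu)\,d\mu .
\]
For $S=(S_i(\lambda))$ of finite norm, the Neumann series defines $A=(1-T)^{-1}S$ and, column by column, $R=(1-T)^{-1}F$. These series depend on $u$ as a parameter. Differentiating $A=S+TA$ and $R=F+TR$ with respect to this parameter gives, for all values of the indices,
\begin{equation}\label{dA}
\d_jA_i(\lambda)=R_{ij}(\lambda,u^j)A_j(u^j),\qquad
\d_kR_{ij}(\lambda,\mu)=R_{ik}(\lambda,u^k)R_{kj}(u^k,\mu).
\end{equation}
For a solution $Y$ of \eqref{Lame} we denote by $Y^0_i(\lambda)$ the restriction of $Y_i$ to the $i$-th coordinate axis, and similarly for $H$ and $K$. We put $A^Y=(1-T)^{-1}Y^0$.

\begin{proposition}\label{kernel}
Every solution of \eqref{Dar} of sufficiently small norm has the form $\beta_{ij}=R_{ij}(u^i,u^j)$, with $\max\|F_{ij}\|_*\le2\max\|\beta_{ij}\|_*$. If $H^0,Y^0,K^0$ have finite norm, then $Y_i=A^Y_i(u^i)$, and the conservation law given by $K$ is, up to constants,
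\begin{equation}\label{dens}
h=\sum_j\int_0^{u^j}K^0_j(\mu)A^H_j(\mu)\,d\mu,\qquad
f=\sum_j\int_0^{u^j}K^0_j(\mu)A^Y_j(\mu)\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
By induction on the degree of the Taylor coefficients, a solution of \eqref{Dar} is determined by the restrictions of the $\beta_{ij}$ to the planes $(u^i,u^j)$. In the same way, solutions of \eqref{Lame} are determined by $Y^0$ and $K^0$.

By \eqref{dA}, the functions $R_{ij}(u^i,u^j)$, $i\ne j$, solve \eqref{Dar}. The map sending $F$ to their restrictions to the coordinate planes is analytic in $\|\cdot\|_*$, and it is the identity up to terms of second order. The inverse function theorem gives the first claim.

By \eqref{dA} again, the functions $A_i^Y(u^i)$ solve \eqref{Lame}. Since $F_{ii}=0$, on the $i$-th axis we have $A^Y_i=Y_i^0$ and $R_{ii}=0$. Hence $A_i^Y(u^i)=Y_i$. Finally, the functions \eqref{dens} satisfy $\d_ih=\tilde K_iH_i$ and $\d_if=\tilde K_iY_i$, where
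\[
\tilde K_i=K^0_i(u^i)+\sum_j\int_0^{u^j}K^0_j(\mu)R_{ji}(\mu,u^i)\,d\mu .
\]
By \eqref{dA}, $\tilde K$ solves the second system in \eqref{Lame}. Also $\tilde K^0=K^0$, so $\tilde K=K$.
\end{proof}

From now on $C$ denotes constants that depend only on $n$. We fix $\rho>0$, depending only on $n$ and small enough for the finitely many requirements below, and we set
\begin{equation}\label{const}
\kappa=\rho/16,\qquad \zeta_0=24/\kappa,\qquad \delta=1/(4\zeta_0).
\end{equation}
Take $o=u_*-\frac12\theta\delta(1,\dots,1)$ as the origin and $(u-o)/\theta$ as the new coordinates, and divide $H_i$ and all $Y_i$ by $H_i(o)$. The rotation coefficients become $\theta\beta_{ij}H_j(o)/H_i(o)$. For small $\theta$ the polydisc $P$ contains $\{|u^i|\le3\}$, and $\beta_{ij}$ and $H_i^0-1$ have norm $O(\theta)$ by Cauchy's estimates. We may therefore assume that
\begin{equation}\label{small}
\|F_{ij}\|_*\le\rho,\qquad\|H^0_i-1\|_*\le\rho,
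\end{equation}
and that all $Y^0$, $K^0$ of the hierarchy have finite norm. We call $F=0$, $H_i=1$ the \emph{uncoupled case}.

\section{The deformed flows}

In Sections 3 and 4 we take $\e=1$. The general case follows by replacing $(x,t)$ with $(x/\e,t/\e)$.

\subsection{Symbols and Lax matrices}

Let $\W$ be the Banach algebra of real Laurent series in $\zeta$ with the $\ell^1$ norm. We write $\varphi=\varphi_-+\varphi_+$, where $\varphi_+\in\W_+$ contains the positive powers of $\zeta$ and $\varphi_-\in\W_-$ the others. The coefficient of $\zeta^0$ is $\av\varphi$. A \emph{symbol} is an element of $\W_-^n$. Operations on $n$-tuples are componentwise, and we usually omit the index $i$.

Write $(1-z)^{-1/2}=\sum\alpha_lz^l$ and $(1-z)^{-3/2}=\sum\gamma_lz^l$, so that $\alpha_l\ge2^{-l}$ and $\gamma_l\ge1$. To series $S=\sum S_l\lambda^l$ and $K=\sum K_l\mu^l$ of finite norm we attach $S^\flat\in\W_-$ and a bounded functional $K^\sharp$ on $\W_+$:
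\[
S^\flat=\sum_l\gamma_l^{-1}S_l\,\zeta^{-l},\qquad K^\sharp(\zeta^{l+1})=2K_l/\alpha_l .
\]
Note that $\av{S^\flat(1-\zeta\lambda)^{-3/2}}=S(\lambda)$. Applying $\flat$ in $\lambda$ and $\sharp$ in $\mu$ turns $F$ into an operator $\bF:\W_+^n\to\W_-^n$ of norm at most $C\rho$. The symbol of the flow $Y$ is $\sigma=(Y^0)^\flat$. The symbol of the $x$-translation is $s=(H^0)^\flat$, and $\|s-1\|\le\rho$.

Let $\X=\W_+^{2n}$, with the maximum norm. For $\xi=(\xi_{i,\pm})\in\X$ with $\|\xi\|\le\rho$ put $r_\pm=\pm1+\xi_\pm$ and
\[
g=\frac{2}{r_+-r_-},\qquad p=-\frac{r_++r_-}{r_+-r_-},\qquad \tilde g=-g\,r_+r_-,
\]
\[
M=\begin{pmatrix}p&g\\ \tilde g&-p\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The matrix $M$ has eigenvectors $(1,r_\pm)^T$ with eigenvalues $\pm1$. For a symbol $a$ let
\[
\Omega(a)=(ag)_+/g\in\W_+^n .
\]
The \emph{dressed symbol} $\hat\sigma=\hat\sigma(\xi)$ is the unique solution of the linear equation
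\begin{equation}\label{dress}
\hat\sigma=\sigma+\bF\,\Omega(\hat\sigma).
\end{equation}
This is the only place where different values of $i$ interact. For $u\in\R^n$ define
\[
b_\sigma=\av{\hat\sigma g},\qquad\pi_\sigma=\av{\hat\sigma p},\qquad
U_\sigma=(\hat\sigma M)_--\zeta u\,b_\sigma N .
\]
Define also an $\X$-valued function
\[
X_\sigma(\xi,u)=Z_\sigma(\xi)-\iota(ub_\sigma),\qquad
Z_{\sigma,\pm}=-(\hat\sigma\tilde g)_++2r_\pm(\hat\sigma p)_++r_\pm^2(\hat\sigma g)_+ ,
\]
where $\iota:\R^n\to\X$ is given by $\iota(m)_{i,\pm}=\zeta m_i$.

The equation $\d\xi=X_\sigma$ is the Riccati equation for the matrix $\tilde U=U_\sigma-\hat\sigma M$, namely $\d r=\tilde U_{21}-2\tilde U_{11}r-\tilde U_{12}r^2$ for $r=r_\pm$. It says that $\d-\tilde U$ preserves both eigenlines of $M$. Hence it implies
\begin{equation}\label{LaxM}
\d M=[U_\sigma,M]=-[(\hat\sigma M)_++\zeta ub_\sigma N,\,M].
\end{equation}

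In the uncoupled case $\hat s=1$. Since $\tilde g-2pr_\pm-gr_\pm^2=0$, we then have
\begin{equation}\label{unc}
b_s=1,\qquad Z_{s,\pm}=\mp2\xi_\pm-\xi_\pm^2,\qquad\Omega(\hat s)=-\tfrac12(\xi_+-\xi_-).
\end{equation}
In general, all the above functions of $\xi$ are analytic and bounded on the complex ball $\|\xi\|<1/2$. By \eqref{small} and Cauchy's estimates, the three functions in \eqref{unc} and their first two derivatives differ from the uncoupled ones by at most $C\rho$. Moreover $Z_s(0)=0$. Writing $(J\xi)_\pm=\pm\xi_\pm$, we obtain
\begin{equation}\label{ZN}
Z_s(\xi)=-2J\xi+\cN(\xi),\qquad\cN(0)=0,\qquad\|D\cN\|\le C\rho,\qquad|b_s-1|\le\tfrac1{10}.
\end{equation}

\begin{lemma}\label{conststate}
For $|u^i|\le\kappa$ let $\xi^0(u)$ be given by $r_\pm=\pm\sqrt{1-\zeta u}$. Then $X_\sigma(\xi^0(u),u)=0$, and this remains true if $\hat\sigma$ is replaced by any symbol. At $\xi^0(u)$, the dressed symbol of the flow $Y$ is $(A^Y)^\flat$, and
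\begin{equation}\label{KOm}
K^\sharp\big(\Omega_i(A^\flat)\big)=\int_0^{u^i}K(\mu)A(\mu)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
At $\xi^0$ we have $p=0$, $g=(1-\zeta u)^{-1/2}$ and $\tilde g=(1-\zeta u)g$. We use the identity
\[
\big((1-\zeta u)\varphi\big)_+=(1-\zeta u)\varphi_+-\zeta u\av\varphi .
\]
For $\varphi=ag$ it gives the first claim. For $\varphi=ag^3$, together with $\d_ug=\frac12\zeta g^3$, it gives $\d_u\Omega(a)=\frac12\zeta g\av{ag^3}$ at fixed $a$. Since $\Omega(a)=0$ at $u=0$,
\[
\Omega(A^\flat)=\frac\zeta2\int_0^u(1-\zeta\mu)^{-1/2}A(\mu)\,d\mu .
\]
This proves \eqref{KOm}. It follows that $\flat$ turns the equation $A^Y=Y^0+TA^Y$ into \eqref{dress}.
\end{proof}

The next lemma contains all the algebra of the construction.

\begin{lemma}\label{zc}
Fix symbols $\sigma,\tau$, a point $(\xi,u)$, and arbitrary vectors $\d u,\d'u\in\R^n$. Let $\d$ and $\d'$ be the derivatives at $(\xi,u)$ in the directions $(X_\sigma,\d u)$ and $(X_\tau,\d'u)$. Then
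\begin{gather}
\d'\,\Omega(\hat\sigma)=\d\,\Omega(\hat\tau),\label{cl}\\
\d'U_\sigma-\d U_\tau+[U_\sigma,U_\tau]=-\zeta\big\{b_\sigma(\d'u+4u\pi_\tau)-b_\tau(\d u+4u\pi_\sigma)\big\}N.\label{curv}
\end{gather}
If the expression in braces vanishes for every $i$, then $\d'X_\sigma=\d X_\tau$.
\end{lemma}

\begin{proof}
Put $a=\hat\sigma$, $c=\hat\tau$ and $d=\d'a-\d c$. Let $B_a=(aM)_-$, $Q_a=(aM)_+$ and $N_a=\zeta ub_\sigma N$, and similarly for $c$. Thus $U_\sigma=B_a-N_a$.

By \eqref{LaxM}, $(a\,\d'M)_-=[B_a,Q_c+N_c]_-$ and $(c\,\d M)_-=[B_c,Q_a+N_a]_-$. Projecting the identity $[aM,cM]=0$ gives $\big([B_a,Q_c]+[Q_a,B_c]\big)_-=-[B_a,B_c]$. Therefore
\begin{equation}\label{aux}
(a\,\d'M-c\,\d M)_-=-[B_a,B_c]+\Sigma_-,\qquad\Sigma=[B_a,N_c]+[N_a,B_c].
\end{equation}
Let $\chi=b_\tau\pi_\sigma-b_\sigma\pi_\tau$. The matrix $b_\tau\av{aM}-b_\sigma\av{cM}$ is lower triangular with diagonal $(\chi,-\chi)$, so
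\[
\Sigma_+=\zeta u\,[\,b_\tau\av{aM}-b_\sigma\av{cM},N\,]=-2\zeta u\chi N .
\]
A commutator with $N$ has zero $(1,2)$ entry. Hence the $(1,2)$ entry of the constant term of \eqref{aux} gives
\[
\d'b_\sigma-\d b_\tau=\av{dg}-2\chi .
\]
Let $\Theta$ be the left side of \eqref{curv}. Since $[U_\sigma,U_\tau]=[B_a,B_c]-\Sigma$, we obtain
\begin{align*}
\Theta&=(dM)_--\Sigma_+-\d'N_a+\d N_c\\
&=(dM)_--\zeta u\av{dg}N-\zeta\big(b_\sigma\d'u-b_\tau\d u-4u\chi\big)N .
\end{align*}
Thus \eqref{curv} follows once we know that $d=0$.

We have $\Omega(a)=a-(U_\sigma)_{12}/g$. By \eqref{LaxM}, $\d g=2(U_\sigma)_{11}g-2(U_\sigma)_{12}p$, and similarly for $\d'g$. Consequently
\[
\d'\,\Omega(a)-\d\,\Omega(c)=d-\Theta_{12}/g=d-(dg)_-/g=\Omega(d).
\]
Equation \eqref{dress} now gives $d=\bF\,\Omega(d)$. Hence $d=0$, which proves \eqref{cl} and \eqref{curv}.

Finally, differentiating \eqref{LaxM} gives $DM(\xi)(\d'X_\sigma-\d X_\tau)=[\Theta,M]$. The map $DM(\xi)$ is injective, because $r_\pm=(\pm1-p)/g$.
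\end{proof}

\subsection{Closing the equations}

For a function $\varphi$ on $\R$ with values in $\R^n$ or $\X$, let $\ul\varphi$ be the maximum over its components of $\sup_x\int_x^{x+1}\|\varphi(y)\|\,dy$. Put
\[
\D=\{u\in C_b^0(\R;\R^n):\ \ul u<\kappa\}.
\]
Below, $w$ denotes either the constant $1$ or one of the weights $e^{-|x-x_0|}$.

\begin{proposition}\label{closure}
For $u\in\D$ the equation
\begin{equation}\label{xeq}
\xi_x=X_s(\xi,u)
\end{equation}
has a unique solution $\xi[u]$ on $\R$ with $\|\xi\|_\infty\le\rho$. The map $u\mapsto\xi[u]$ is smooth from $\D\cap C_b^m$ to $C_b^{m+1}$, and it sends bounded sets to bounded sets. The equation $\Delta_x=\d_\xi X_s(\xi[u],u)\Delta$ has no nonzero bounded solution. If $\|\tilde\xi\|_\infty\le\rho$ and $\tilde\xi_x=X_s(\tilde\xi,u)+\varphi$ with $\varphi$ bounded, then
\begin{equation}\label{stab}
\|w(\tilde\xi-\xi[u])\|_\infty\le4\ul{w\varphi}.
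\end{equation}
\end{proposition}

\begin{proof}
For bounded $\varphi$, the only bounded solution of $\xi_x=-2J\xi+\varphi$ is $\xi=\G\varphi$, where
\[
(\G\varphi)_+(x)=\int_{-\infty}^xe^{-2(x-y)}\varphi_+(y)\,dy,\qquad
(\G\varphi)_-(x)=-\int_x^\infty e^{-2(y-x)}\varphi_-(y)\,dy .
\]
Since $\sum_{j\ge0}e^{-j}<2$, we have $\|w\,\G\varphi\|_\infty\le2\ul{w\varphi}$. Equation \eqref{xeq} becomes
\[
\xi=\G\big(\cN(\xi)-\iota(ub_s(\xi))\big).
\]
By \eqref{ZN}, on the ball $\|\xi\|_\infty\le\rho$ the right side has Lipschitz constant at most $C\rho\le\frac12$ in each of the norms $\|w\,\cdot\|_\infty$. Its size is at most $\frac12\rho+4\kappa=\frac34\rho$. This gives existence, uniqueness, \eqref{stab}, and the statement on the linearized equation. Smoothness in $C_b^0$ follows from the implicit function theorem. The statements on $C_b^{m+1}$ follow by differentiating \eqref{xeq}.
\end{proof}

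Taking $\tilde\xi=\xi[\tilde u]$ in \eqref{stab}, we see that $\xi[u]$ is Lipschitz in $u$ for the sup norm. We also see that $\xi[u](x_0)$ changes by $O(e^{-L})$ when $u$ is changed at distance at least $L$ from $x_0$.

\begin{defi}\label{flowdef}
The \emph{deformed flow} with symbol $\sigma$ is
\begin{equation}\label{flow}
b_s\,(u_t+4u\pi_\sigma)=b_\sigma\,(u_x+4u\pi_s),
\end{equation}
where all coefficients are evaluated at $\xi[u]$. We write it as $u_t=\cP_\sigma[u]$. It has the form \eqref{def}, with $V=b_\sigma/b_s$ and $W=4(V\pi_s-\pi_\sigma)$.
\end{defi}

By a \emph{solution} we mean a curve in $\D$ that is smooth in every $C^m_b$.

\begin{theorem}\label{alg}
For $u\in\D\cap C^\infty_b$ and any symbols $\sigma,\tau$,
\begin{gather}
D\xi[u]\,\cP_\sigma[u]=X_\sigma(\xi[u],u),\label{teq}\\
D\cP_\sigma[u]\,\cP_\tau[u]=D\cP_\tau[u]\,\cP_\sigma[u].\label{comm}
\end{gather}
Along a solution of \eqref{flow}, for every $i$ and every $|\zeta|\ge1$ the linear systems
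\begin{equation}\label{Lax}
\psi_x=U_s\psi,\qquad\psi_t=U_\sigma\psi
\end{equation}
are compatible. Moreover, every $K$ gives a conservation law $\mathsf h_t=\mathsf f_x$, where
\begin{equation}\label{defdens}
\mathsf h(\xi)=\sum_j(K_j^0)^\sharp\,\Omega_j(\hat s),\qquad
\mathsf f(\xi)=\sum_j(K_j^0)^\sharp\,\Omega_j(\hat\sigma).
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{zc} to the pair $(s,\sigma)$, with $\d u=u_x$ and $\d'u=\cP_\sigma[u]$. The braces vanish by \eqref{flow}, so
\[
(X_\sigma)_x=\d_\xi X_s\,X_\sigma+\d_uX_s\,\cP_\sigma[u].
\]
The left side of \eqref{teq} satisfies the same inhomogeneous linear equation as $X_\sigma$. The difference of the two is a bounded solution of the homogeneous equation, so it vanishes. This proves \eqref{teq}. The Lax representation and the conservation laws are now \eqref{curv} and \eqref{cl}.

By \eqref{flow}, the ratio $(\cP_\sigma[u]+4u\pi_\sigma)/b_\sigma$ does not depend on $\sigma$; that is, $\cP_\sigma[u]+4u\pi_\sigma=b_\sigma\,(u_x+4u\pi_s)/b_s$. Hence the braces also vanish for the pair $(\sigma,\tau)$, with $\d u=\cP_\sigma[u]$ and $\d'u=\cP_\tau[u]$, and so $\d'X_\sigma=\d X_\tau$. In view of \eqref{teq}, this says that $D\xi[u]$ annihilates the difference of the two sides of \eqref{comm}. But $D\xi[u]$ is injective: if a variation $\dot u$ gives $\dot\xi=0$, then \eqref{xeq} gives $\iota(\dot u\,b_s)=0$.
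\end{proof}

We define $h^\e[u]=\mathsf h(\xi[u])$, with $\e$ restored. By Lemma \ref{conststate} and \eqref{dens}, the functions $\mathsf h(\xi^0(u))$ and $\mathsf f(\xi^0(u))$ are the hydrodynamic density and flux.

\section{The Cauchy problem}

\begin{lemma}\label{local}
For $u_0\in\D\cap C_b^\infty$, equation \eqref{flow} has a unique local solution. Its time of existence is bounded below in terms of $\sigma$, $\kappa-\ul{u_0}$ and $\|u_0\|_{C^1}$. On bounded time intervals, $\|u(t)\|_{C^m}$ is bounded in terms of $\sigma$ and $\|u_0\|_{C^m}$ for as long as the solution exists. The condition $u^i\ge0$ is preserved.
\end{lemma}

\begin{proof}
The coefficients of $u_t=Vu_x+Wu$ are bounded independently of $u\in\D$. Integration along characteristics shows that the sign of $u^i$ is preserved and that $\|u\|_\infty$ grows at most exponentially.

By Proposition \ref{closure}, the $C^m$ norms of $V$ and $W$ are bounded in terms of the $C^{m-1}$ norm of $u$. So $\d_x^mu$ solves a linear transport equation whose coefficients and source are controlled by $\|u\|_{C^{m-1}}$. The bounds follow by induction on $m$.

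Now let $u$ be a solution, and let $\tilde u\in\D$ solve the equation up to an error $\varphi$. Subtract the two equations and use the Lipschitz dependence of $\xi[u]$ on $u$. Integration along the characteristics of $u$ gives
\begin{equation}\label{gron}
\|u(t)-\tilde u(t)\|_\infty\le e^{C'|t|}\Big(\|u(0)-\tilde u(0)\|_\infty+\Big|\int_0^t\|\varphi\|_\infty\,dt'\Big|\Big),
\end{equation}
where $C'$ depends on $\sigma$ and on the $C^1$ norm of $\tilde u$. This proves uniqueness and Lipschitz dependence on the data.

For existence, iterate the linear problem
\[
u^{(k+1)}_t=V[u^{(k)}]u^{(k+1)}_x+W[u^{(k)}]u^{(k+1)},\qquad u^{(k+1)}(0)=u_0 .
\]
The iterates obey the same $C^m$ bounds, uniformly in $k$. In particular $u_t^{(k)}$ is uniformly bounded, so they stay in a closed subset of $\D$ for a time of the stated size. By the computation leading to \eqref{gron} they converge in the sup norm, and hence, by interpolation, in every $C^m_b$.
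\end{proof}

Thus a solution can cease to exist only by leaving $\D$. The Lax pair excludes this.

\begin{defi}
Let $\cS$ be the set of $u\in\D\cap C_b^\infty$ such that, for every $i$, we have $u^i\ge0$ and the system $\psi_x=U_s\psi$ at $\zeta=\zeta_0$ has a real solution whose first component $\psi^1$ is positive on $\R$.
\end{defi}

\begin{lemma}\label{sturm}
\begin{enumerate}
\item[(i)] $\cS$ contains every $u\in C_b^\infty$ with values in $[0,\delta]^n$.
\item[(ii)] If $u\in\cS$, then $\ul u\le\kappa/2$.
\item[(iii)] A solution of \eqref{flow} that starts in $\cS$ remains in $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_{kl})$ be the value of $(\hat sM)_-$ at $\zeta_0$. The entries of $\hat sM$ differ from those of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by at most $C\rho$ in $\W$, and $\zeta_0\ge1$. Hence $|e_{11}|$, $|e_{12}-1|$ and $|e_{21}-1|$ are at most $\frac1{10}$. A solution with $\psi^1>0$ exists if and only if the Riccati equation
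\begin{equation}\label{ric}
r_x=e_{21}-\zeta_0ub_s-2e_{11}r-e_{12}r^2
\end{equation}
has a solution on the whole line.

(i) If $0\le\zeta_0u\le\frac14$, the right side of \eqref{ric} is positive at $r=0$ and negative at $r=2$. So $[0,2]$ is forward invariant. A limit of solutions starting at $x\to-\infty$ is defined on $\R$.

(ii) Equation \eqref{ric} gives $\zeta_0ub_s\le-r_x+2-\frac12r^2$. Let $\chi$ be the piecewise linear function that equals $1$ on $[x,x+1]$ and $0$ outside $[x-1,x+2]$. Then
\[
\zeta_0\int\chi^2ub_s\le\int\big(2\chi\chi_xr-\tfrac12\chi^2r^2+2\chi^2\big)\le2\int(\chi_x^2+\chi^2)\le10 .
\]
Since $u\ge0$ and $b_s\ge\frac9{10}$, we get $\ul u\le12/\zeta_0=\kappa/2$.

(iii) Extend the positive solution at $t=0$ to a solution of \eqref{Lax} at $\zeta_0$. Eliminating $\psi^2$ gives
\[
\psi^1_t-\frac{(U_\sigma)_{12}}{e_{12}}\,\psi^1_x=\Big((U_\sigma)_{11}-\frac{(U_\sigma)_{12}\,e_{11}}{e_{12}}\Big)\psi^1 .
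\]
This is a scalar transport equation with bounded smooth coefficients, so $\psi^1$ stays positive.
\end{proof}

Putting the two lemmas together, we arrive at the following theorem.

\begin{theorem}\label{global}
For every symbol $\sigma$, equation \eqref{flow} defines a flow $\Phi^\sigma_t:\cS\to\cS$ for all $t\in\R$. Any two of these flows commute.
\end{theorem}

\begin{proof}
By Lemma \ref{sturm}, $\kappa-\ul{u(t)}\ge\kappa/2$ for as long as the solution exists. By Lemma \ref{local} it therefore exists for all $t$.

Let $u(t)=\Phi^\sigma_tu_0$ and $z(t)=\cP_\tau[u(t)]$. By \eqref{comm}, $z_t=D\cP_\sigma[u]z$. So $u+t'z$ solves \eqref{flow} up to an error $O(t'^2)$, and its initial value is $\Phi^\tau_{t'}u_0+O(t'^2)$. By \eqref{gron},
\[
\Phi^\sigma_t\Phi^\tau_{t'}u_0=u(t)+t'\,\cP_\tau[u(t)]+O(t'^2)
\]
in the sup norm. Apply this with $u_0$ replaced by each point of its $\tau$-orbit. It follows that the curve $t'\mapsto\Phi^\sigma_t\Phi^\tau_{t'}u_0$, which is locally bounded in every $C_b^m$, is a solution of the $\tau$-flow. By uniqueness it equals $\Phi^\tau_{t'}\Phi^\sigma_tu_0$.
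\end{proof}

We take $\cS_\e=\{u:\ u(\e\,\cdot)\in\cS\}$. Theorems \ref{alg} and \ref{global} then give parts (a) and (b) of Theorem \ref{main}.

\section{The long wave expansion}

We now restore $\e$, so that \eqref{xeq} reads $\e\xi_x=X_s(\xi,u)$.

\begin{theorem}\label{expansion}
Let $u\in C_b^\infty$ with $\|u\|_\infty<\kappa$. The right side of \eqref{def} and the densities $h^\e[u]$ have asymptotic expansions in powers of $\e^2$, uniformly in $x$, whose coefficients are homogeneous differential polynomials. The leading terms are $v^iu^i_x$ and $h(u)$, and the phase velocities are given by \eqref{miura}.
\end{theorem}

\begin{proof}
\emph{Existence of the expansion.} We have $X_s(\xi^0(u),u)=0$, and $\d_\xi X_s=-2J+O(\rho)$ is invertible. So there is a unique formal solution $\xi^0(u)+\sum_{m\ge1}\e^m\xi^{(m)}$. Each $\xi^{(m)}$ is a differential polynomial of degree $m$ with coefficients analytic in $u$. The truncation at order $m$ solves the equation up to $O(\e^{m+1})$. By \eqref{stab} it differs from $\xi[u]$ by $O(\e^{m+1})$.

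The substitution $x\to-x$, $r_\pm\to-r_\mp$ preserves the equation. It fixes $g$ and changes the sign of $p$. Hence the expansion of $g$ is even in $\e$ and that of $p$ is odd. The functions $\hat\sigma$, $V$ and $\mathsf h$ depend only on $g$, while $W$ is linear in $p$. This gives expansions of the stated form, with $h^\e=h+O(\e^2)$. The leading term of the flow is linear in $u_x$, so it can be read off from the linearization at constant states.

\emph{Linearization.} Take $\e=1$ and a constant state $u$. There $p=0$ and $u_x=0$, and $X_s$ vanishes whatever the value of the dressed symbol (Lemma \ref{conststate}). So the variations of the dressed symbols drop out. The linearized equations split into $n$ scalar problems, with the constant symbols $a=(A_i^H)^\flat$ and $c=(A^Y_i)^\flat$.

Consider first the uncoupled case, and call its space variable $y$. By \eqref{unc}, the variation $\dot u=e^{\ii\nu y}$ produces
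\[
\dot r_\pm=-\frac{\zeta\,\dot u}{\ii\nu\pm2/g},\qquad
\dot p=-\frac{\ii\nu\zeta g\,\dot u}{4+\nu^2-4\zeta u}.
\]
Therefore
\begin{equation}\label{lin}
-4u\,\dot p=\ii\nu\,(g_\nu-g)\,\dot u,\qquad\text{where}\quad g_\nu=\frac{(4+\nu^2)\,g}{4+\nu^2-4\zeta u}.
\end{equation}
The linearized uncoupled flow with symbol $a$ thus multiplies $\dot u$ by $\ii k$, with $k=\nu\av{ag_\nu}$. Linearizing \eqref{teq} for this flow gives $\ii k\,\dot\xi=\dot X_a$. But this is exactly the linearized $x$-equation of the coupled system for the wave $e^{\ii kx}$.

Hence \eqref{lin} also holds in the coupled system, for $\dot u=e^{\ii kx}$. Substituting it in \eqref{flow} gives $\dot u_t=\ii\nu\av{cg_\nu}\dot u$. The phase velocity is therefore $\av{cg_\nu}/\av{ag_\nu}$.

Now $g_\nu=g^3-\frac16\nu^2u\,\d_u(g^3)+O(\nu^4)$ and $k=\nu H_i+O(\nu^3)$. So the phase velocity equals
\[
\frac{Y_i}{H_i}-\frac{k^2u^i}{6H_i^2}\;\d_\lambda\Big(\frac{A_i^Y(\lambda)}{A_i^H(\lambda)}\Big)\Big|_{\lambda=u^i}+O(k^4).
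\]
By \eqref{dA}, the derivative of $A_i^Y(\lambda)/A_i^H(\lambda)$ with respect to the parameter $u^i$ vanishes at $\lambda=u^i$. The $\lambda$-derivative above is therefore $\d_iv^i$. This proves \eqref{miura} and identifies the leading term.
\end{proof}

A Miura transformation $u\mapsto u+O(\e)$ conjugates the linearization at a constant state. So it does not change the phase velocities, which are the \emph{Miura invariants} of \cite{AL18}. By \eqref{miura}, the deformation of a flow is nontrivial as soon as some $\d_iv^i\not\equiv0$. Such flows always exist: for $Y^0_i=\lambda H_i^0$ we have $v^i=u^i$ on the $i$-th axis. This proves part (c) of Theorem \ref{main}.

\begin{remark}
Multiplying $H_i$ and $Y_i$ by a function $\phi_i(u^i)$, with $\phi_i(0)=1$, does not change the hydrodynamic flows. It divides the coefficient of $\e^2k^2$ in \eqref{miura} by $\phi_i^2$. The construction thus gives a family of inequivalent deformations depending on $n$ functions of one variable.
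\end{remark}

\section{The zero dispersion limit}

\begin{theorem}\label{limit}
Let $\bar u$ and $u=u^\e$ be as in Theorem \ref{main}(d), with $\e\le1$. For every bounded interval $I$, uniformly in $t\in[0,T]$,
\[
\|\xi[u]-\xi^0(\bar u)\|_{L^2(I)}+\|u-\bar u\|_{H^{-1}(I)}=O(\sqrt\e).
\]
\end{theorem}

Since $h^\e$ is a Lipschitz function of $\xi$, this implies part (d).

\begin{proof}
The function $\bar u^i$ is constant along characteristics, so $\bar u$ stays in the cube. We drop the index $s$ from $Z_s$ and $b_s$, and put
\[
\xi=\xi[u],\qquad\bar\xi=\xi^0(\bar u),\qquad\Delta=\xi-\bar\xi,\qquad L=DZ(\bar\xi)=-2J+O(\rho).
\]
Let $\varpi=1/\cosh x$ and $\|\Delta\|_\varpi^2=\int\varpi\|\Delta\|^2dx$. In $O(\e)$ and similar terms, the constants may depend on $\bar u$ and on the flow, but not on $\e$. We have
\begin{equation}\label{two}
\e\xi_x=Z(\xi)-\iota(ub(\xi)),\qquad0=Z(\bar\xi)-\iota(\bar ub(\bar\xi)).
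\end{equation}

\emph{Step 1: linear terms.} Let $Q(\xi;x,t)$ be a smooth function with bounded derivatives. Call it \emph{stationary} if $DQ(\bar\xi)$ annihilates the $n$ vectors $\d_k\xi^0(\bar u)$.

The Jacobian of $u\mapsto ub(\xi^0(u))$ is $1+O(\rho)$. Differentiating the identity $Z(\xi^0(u))=\iota(ub(\xi^0(u)))$, we see that the vectors $\d_k\xi^0(\bar u)$ span $L^{-1}\iota(\R^n)$. For stationary $Q$, the functional $\ell=DQ(\bar\xi)L^{-1}$ thus annihilates the image of $\iota$. By \eqref{two}, $\ell(Z(\xi)-Z(\bar\xi))=\e\,\ell\xi_x$.

Put $\tilde Q=Q-\ell Z$. Integrating by parts and using $\|\xi\|\le\rho$, we get
\begin{equation}\label{key}
\int\varpi\big(Q(\xi)-Q(\bar\xi)\big)dx=\int\varpi\big(\tilde Q(\xi)-\tilde Q(\bar\xi)\big)dx+O(\e),\qquad D\tilde Q(\bar\xi)=0 .
\end{equation}
In particular, the left side is $O(\|\Delta\|_\varpi^2+\e)$.

\emph{Step 2: the relative entropy.} Let $\mathsf h_j$ be the coefficient of $\zeta$ in $\Omega_j(\hat s)$, and let $\mathsf h_0$ be the coefficient of $\zeta^2$ in $\sum_j\Omega_j(\hat s)$. These are densities of the form \eqref{defdens}. Call their fluxes $\mathsf f_j$, $\mathsf f_0$, and write $\mathsf h=(\mathsf h_1,\dots,\mathsf h_n)$, $\mathsf f=(\mathsf f_1,\dots,\mathsf f_n)$. On $\xi^0(u)$ they reduce to the hydrodynamic densities
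\[
h_j=\frac12\int_0^{u^j}A^H_j(\mu)\,d\mu,\qquad h_0=\frac14\sum_j\int_0^{u^j}\mu A_j^H(\mu)\,d\mu .
\]
Since $\d_kh_j=\frac12\delta_{jk}+O(\rho)$, there is a unique vector function $\phi(u)$ with
\[
\d_kh_0=\phi\cdot\d_kh\qquad\text{for all }k,
\]
and $|\phi|\le C\rho$. For $l\ne k$, every density satisfies the same relation $\d_l\d_kh=(\d_l\ln H_k)\,\d_kh+(\d_k\ln H_l)\,\d_lh$. Differentiating the definition of $\phi$ therefore gives
\begin{equation}\label{orth}
\d_l\phi\cdot\d_kh=0,\qquad l\ne k .
\end{equation}
With $\phi=\phi(\bar u)$, define the stationary function $Q=\mathsf h_0-\phi\cdot\mathsf h$ and
\[
\cE(t)=\int\varpi\big(Q(\xi)-Q(\bar\xi)\big)dx .
\]
Both $\xi$ and $\bar\xi$ satisfy the conservation laws. Hence
\[
\frac{d\cE}{dt}=\int\varpi\big(Q_1(\xi)-Q_1(\bar\xi)\big)dx,\qquad
Q_1=-\frac{\varpi_x}{\varpi}(\mathsf f_0-\phi\cdot\mathsf f)-\phi_t\cdot\mathsf h+\phi_x\cdot\mathsf f .
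\]
Hydrodynamic fluxes satisfy $\d_kf=v^k\d_kh$. So the value of $DQ_1(\bar\xi)$ on $\d_k\xi^0$ is
\[
-(\phi_t-v^k\phi_x)\cdot\d_kh=-\sum_l(v^l-v^k)\,\bar u^l_x\;\d_l\phi\cdot\d_kh,
\]
which vanishes by \eqref{orth}. Thus $Q_1$ is stationary, and Step 1 gives
\begin{equation}\label{dE}
d\cE/dt=O(\|\Delta\|_\varpi^2+\e).
\end{equation}

\emph{Step 3: coercivity.} Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ contains the terms of degree one in $\zeta$. In the uncoupled case with $\bar u=0$, formulas \eqref{unc} give $L^{-1}Z(\xi)=(\xi_\pm\pm\frac12\xi_\pm^2)$. Hence in that case
\[
\tilde Q=\frac14\sum_{i,\pm}\big(\text{coefficient of $\zeta$ in }\xi_{i,\pm}\big)^2 .
\]
In general the Hessian of $\tilde Q$ on the ball $\|\xi\|\le\rho$ differs from the Hessian of this quadratic form by at most $C\rho$. By \eqref{key},
\[
\cE\ge\tfrac14\|\Delta'\|_\varpi^2-C\rho\|\Delta\|_\varpi^2-O(\e).
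\]
The image of $\iota$ has degree one in $\zeta$. So \eqref{two} gives
\[
\e\Delta''_x=-2J\Delta''+\big(\cN(\xi)-\cN(\bar\xi)\big)''-\e\bar\xi''_x .
\]
The kernel of the rescaled operator $\G$ is bounded by $\e^{-1}e^{-2|x-y|/\e}$, and $\varpi(x)\le e^{|x-y|}\varpi(y)$. By Young's inequality, $\|\Delta''\|_\varpi\le C\rho\|\Delta\|_\varpi+O(\e)$. As $\rho$ is small, we conclude that
\begin{equation}\label{coerc}
\|\Delta\|^2_\varpi\le C\cE+O(\e).
\end{equation}

\emph{Step 4: conclusion.} At $t=0$ we have $\|\Delta\|_\infty=O(\e)$ by \eqref{stab}, so $\cE(0)=O(\e)$. By \eqref{dE}, \eqref{coerc} and Gronwall's lemma, $\|\Delta\|_\varpi^2=O(\e)$ on $[0,T]$.

It remains to estimate $u$. The functions $g$, and hence $b$, are constant along the image of $\iota$. So $\e\,b(\xi)_x$ is bounded independently of $u$. Let $\Delta_1$ be the coefficient of $\zeta$ in $\Delta_{i,+}$. Solving the corresponding components of \eqref{two} for $u^i$ and $\bar u^i$, we get
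\[
u^i-\bar u^i=-\e\,\d_x\big(\Delta_1/b_i(\xi)\big)+O(\|\Delta\|+\e).
\]
This gives the bound in $H^{-1}(I)$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Examples}

\subsection{The case $n=1$}

Here $F=0$. Take $H=1$ and $\sigma=\zeta^{-1}$, and let $g_1$, $p_1$ be the coefficients of $\zeta$ in $g$, $p$. By \eqref{unc}, $\e g_{1,x}=-2p_1$ and $\e p_{1,x}=u-2g_1$. Equation \eqref{def} becomes the Camassa--Holm equation
\[
u_t=g_1u_x+2u\,g_{1,x},\qquad 4g_1-\e^2g_{1,xx}=2u .
\]
Its long wave limit is $u_t=\frac32uu_x$.

\subsection{Flat and bi-flat $F$-manifolds}

Let $\nabla$ be the flat connection of a real analytic semisimple flat $F$-manifold with real canonical coordinates. Flatness implies that locally $\Gamma^i_{ij}=\d_j\ln H_i$ for $i\ne j$, where the rotation coefficients of $H$ solve \eqref{Dar}; see \cite{LPR}. For the bi-flat $F$-manifolds of \cite{AL}, the pair $(\beta,H)$ is the solution of the Darboux--Egorov and Lam\'e systems from which the manifold is built.

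A vector field $X$ satisfies $d_\nabla(X\circ)=0$ exactly when $Y_i=H_iX^i$ solves \eqref{Lame}. The flat coordinates $t^\alpha$ of $\nabla$ are conserved densities. The three recursion schemes of \cite[Section 8]{AL} are linear Pfaffian systems. So all the vector fields they produce are holomorphic on any polydisc where the structure is holomorphic. Theorem \ref{main} therefore applies to all of them at once.

\begin{corollary}
Near any point of a real analytic semisimple flat or bi-flat $F$-manifold with real canonical coordinates, the principal hierarchy is the long wave limit of a hierarchy of commuting, globally well-posed dispersive equations with Lax pairs. In the bi-flat case the same holds for the flows of the twisted Lenard--Magri chains. The deformed flat coordinates $t^\alpha(u)+O(\e^2)$ are conserved densities of all the deformed flows.
\end{corollary}

\subsection{The $\epsilon$-system}

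We call the parameter of this system $q$, to distinguish it from the dispersion parameter. In a region where the $u^i$ are distinct,
\[
v^i=u^i-q\sum_ku^k,\qquad H_i=\prod_{l\ne i}|u^i-u^l|^{-q}.
\]
For $n>2$ this is the example of \cite[Section 7]{AL}, whose rotation coefficients are not symmetric. Theorem \ref{main} gives an integrable regularization for all $n$ and $q$. In the original coordinates its phase velocities are
\[
v^i-\frac{(1-q)(u^i-o^i)\,H_i(o)^2}{6H_i(u)^2}\,\e^2k^2+O(\e^4k^4),
\]
where $o$ is the origin chosen in Section 2.

\section{Conclusions}

For real analytic systems in Riemann invariants, Tsarev's condition alone guarantees an integrable dispersive regularization with global solutions. The role played by the bi-Hamiltonian structure in the formal theory of Frobenius manifolds is taken here by the kernel $F$ and by Lemma \ref{zc}. We close with three questions that our arguments leave open.

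\medskip\noindent
\emph{The limit after the catastrophe.} Lemma \ref{sturm} bounds the local mass of $u^\e$ uniformly in $\e$ and $t$, so weak limit points exist for all times. We have identified the limit only while the hydrodynamic solution is smooth. Afterwards one expects Whitham equations, coupled by the same kernel $F$.

\medskip\noindent
\emph{Other deformations.} Our hierarchies depend on the choice of an origin and make no use of the Euler vector field. We do not claim that their expansions are Miura equivalent to the double ramification hierarchies of \cite{ABLR}. It would be interesting to determine which formal deformations of a flat $F$-manifold are realized by the same method, with a nonzero diagonal $F_{ii}$ or with another scalar hierarchy.

\medskip\noindent
\emph{Large amplitudes.} Smallness of the cube is used to invert \eqref{dress}, to obtain the dichotomy in Proposition \ref{closure}, and in the estimates that follow. A positivity condition on the kernel might replace it.

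\end{document}
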